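# Exact Coupling Threshold for Phase Slips and Response Chaos in Coupled Ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a rocked inertial ratchet, coupled one way to an identical ratchet through their velocities, can slip and generate chaos of its own. Let $b>0$ be the damping, $c>0$ the coupling and $V$ the potential. If $b+c\ge2\sqrt{\max V''}$, then for every driving amplitude and frequency the phase difference stays bounded and the second ratchet adds no topological entropy. If $b+c<2\sqrt{\max V''}$, there are infinitely many frequency intervals in which the first ratchet has a periodic orbit over which the second performs any prescribed sequence of slips, zero or one per driving period. Hopf bifurcations are excluded for all parameters. The proofs are analytical.

## I. Introduction

A nonlinear oscillator coupled to a second one may follow it, or may slip against it and move chaotically. In a ratchet this distinction decides whether the two units carry the same current. Chaotic transport in a single inertial ratchet was studied by Jung, Kissner and Hänggi [1] and by Mateos [2]. Vincent et al. [3] found synchronization in unidirectionally coupled ratchets. Vincent, Kenfack, Njah and Akinlade [4] then explored the bifurcations and chaos of that system numerically, and reported synchronization for $0.89\le c\le1.05$ at one choice of the other parameters. Delayed and elastic couplings were treated numerically in [5,6]. These studies leave open which couplings guarantee locking, and when the second ratchet can be chaotic on its own account.

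The closest rigorous results concern a single pendulum. Levi [7] and Qian, Shen and Zhang [8] showed that above critical damping its attractor is a circle. Martins [9] showed that their bound is optimal for this property among equations of pendulum type. Recently, Capiński, Llavayol and Passeggi [10] gave a computer-assisted proof of rotational chaos for the undamped driven pendulum.

Here we find the exact threshold for the system of [4], for every positive damping. Locking above the threshold follows by adapting the order arguments of [7,8]. The main result is the converse, which to our knowledge is new. The difficulty is that the force on the second ratchet cannot be designed. It contains the velocity of an unknown solution of the first ratchet, and it always admits the synchronous motion. We construct a canard orbit of the first ratchet, meaning one that follows a saddle for a long time. We then compare contraction and expansion along it, as Guckenheimer and Ilyashenko [11] did for flows on the torus. The passage to entropy uses Angenent's idea [12] of joining lower and upper solutions.

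Section II states the model and the theorem. Section III treats stability and locking. The canard orbits are built in Section IV, and chaos is proved in Section V. Section VI concludes.

## II. The Coupled Ratchet Model

The master $x_1$ and the slave $x_2$ obey

$$\ddot x_1+b\dot x_1+V'(x_1)=a\cos\omega t,\tag{1}$$

$$\ddot x_2+b\dot x_2+V'(x_2)=a\cos\omega t+c(\dot x_1-\dot x_2),\tag{2}$$

where

$$V(x)=C-\frac{\sin2\pi(x-x_0)+\frac14\sin4\pi(x-x_0)}{4\pi^2\delta}.$$

Let $P$ be the Poincaré map over one driving period $T$, with positions taken modulo 1. Its global attractor is the compact set of states whose velocities are bounded for all real times. A *fibre* is the set of points of the attractor with a given master state. The *response entropy* $h_r$ is the supremum of the topological entropies of $P$ on fibres. Bowen's inequality [13] gives

$$h_{\rm master}\le h_{\rm coupled}\le h_{\rm master}+h_r .$$

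Put $d=x_2-x_1$, $K=\max(\sin\theta+\sin2\theta)=1.76017\ldots$ and

$$\gamma_*=2\sqrt{\max V''}=2\sqrt{K/\delta}.$$

**Theorem.** *Let $b,c>0$.*

**(A)** *Suppose $b+c\ge\gamma_*$. For all $a,\omega$ and every solution, $d(t)$ stays for $t\ge0$ in the smallest interval with integer endpoints containing $d(0)$ and $d(0)+2\dot d(0)/(b+c)$. Moreover $h_r=0$, so $h_{\rm coupled}=h_{\rm master}$.*

**(B)** *Suppose $b+c<\gamma_*$, and let $a=5/(8\pi\delta)$. For every large integer $n$ there is an interval of positive length, consisting of frequencies $\omega=O(1/n)$, on which the following holds. The master has a solution with $x_1(t+T)=x_1(t)+n$. There is a time $\tau$ such that for every $s\in\{0,1\}^{\mathbb Z}$ the slave has a solution over it, with bounded velocity, satisfying*

$$\lfloor d(\tau+(j+1)T)\rfloor=\lfloor d(\tau+jT)\rfloor-s_j\qquad(j\in\mathbb Z).$$

*Moreover $h_r\ge\log2$, and the relative current $\lim d(t)/t$ takes every value in $[-\omega/2\pi,0]$.*

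Thus unbounded slipping, unequal currents and positive response entropy each occur for some $(a,\omega)$ if and only if $b+c<\gamma_*$. For the values $\delta=1.6$ and $b=0.1$ of [4], the critical coupling is $c=1.9977\ldots$.

**Rescaling.** Set $x=2\pi(x_1-x_0)$ and $y=2\pi(x_2-x_0)$, measure time in units of $\sqrt\delta$, and shift its origin. Then

$$\ddot x+\beta\dot x+G(x)=F(t),\tag{3}$$

$$\ddot y+2\kappa\dot y+G(y)=F(t)+(2\kappa-\beta)\dot x.\tag{4}$$

Here $G(x)=-\cos x-\frac12\cos2x$ and $F=A\sin\varepsilon t$, with

$$\beta=b\sqrt\delta,\quad 2\kappa=(b+c)\sqrt\delta,\quad A=2\pi\delta a,\quad \varepsilon=\omega\sqrt\delta.$$

From now on $T=2\pi/\varepsilon$. The threshold is $\kappa^2=K$, and in (B) we have $A=5/4$. The difference $e=y-x$ solves

$$N[e]:=\ddot e+2\kappa\dot e+G(x+e)-G(x)=0.\tag{5}$$

We have $-\frac32\le G\le\frac34$, $|G'|\le K$ and $|G''|\le3$. Write $W=-\sin x-\frac14\sin2x$, so that $W'=G$.

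For $-\frac32<F\le\frac34$, let $p(F)\in(0,2\pi/3]$ solve $G(p)=F$, and put $k(F)=G'(p(F))$. Explicitly,

$$\cos p=\tfrac12\big(\sqrt{3-4F}-1\big),\qquad k=\sqrt{3-4F}\,\sin p.$$

The function $k$ increases to its maximum $K$ at $F_K=-0.4448\ldots$. After that it decreases, with nonzero derivative, to $k(3/4)=0$. We use these rounded values:

| $F$ | $-5/4$ | $-1$ | $-1/2$ | $F_K$ | $0$ | $1/2$ |
|---|---|---|---|---|---|---|
| $p$ | 0.417 | 0.604 | 0.905 | 0.936 | 1.196 | 1.571 |
| $k$ | 1.146 | 1.503 | 1.758 | 1.760 | 1.612 | 1 |

We call (3) or (4) *frozen* when its right side is replaced by a constant $F$. For $F\le0$ the only frozen equilibria modulo $2\pi$ are the well $p$ and the saddle $-p$, where $G'=-k$. Also $G>F$ on $(p-2\pi,-p)$ and $G<F$ on $(-p,p)$.

## III. Stability Analysis

### A. Local bifurcations

The linearization of (1)–(2) is block triangular, with block traces $-b$ and $-(b+c)$. The four multipliers of a periodic orbit therefore form two pairs. Each pair belongs to a real $2\times2$ matrix with determinant in $(0,1)$, so nonreal multipliers lie strictly inside the unit circle. Stability can change only through $\pm1$. The Hopf bifurcation listed as a possibility in [4] does not occur.

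### B. Locking

**Lemma 1.** *Consider $\ddot u+2\nu\dot u+g(t,u)=0$ with $\nu>0$. Suppose that $\partial_ug\le\nu^2$ on $I=[\ell,\ell']$ and that $g(t,\ell)\le0\le g(t,\ell')$. Then the set where both $u$ and $\hat u=u+\dot u/\nu$ lie in $I$ is forward invariant.*

*Proof.* We have $\dot u=\nu(\hat u-u)$ and $\dot{\hat u}=\nu(u-\hat u)-g/\nu$. Since $\nu u-g/\nu$ is nondecreasing in $u$, the vector field does not point outward on any side of $I\times I$. ∎

*Proof of (A).* Lemma 1, applied to (5) with $\nu=\kappa$ and $\ell,\ell'\in2\pi\mathbb Z$, gives the bound on $d$.

Let $\xi$ be the difference of two distinct slave solutions over the same master solution, both with velocity bounded on $\mathbb R$. Then $\ddot\xi+2\kappa\dot\xi+\tilde q\xi=0$ with $|\tilde q|\le K\le\kappa^2$. So $\psi=e^{\kappa t}\xi$ satisfies $\ddot\psi=(\kappa^2-\tilde q)\psi$.

If $\xi(t')=0$, convexity gives $|\psi(t)|\ge|\dot\psi(t')|\,|t-t'|$. Then $\xi$ grows exponentially as $t\to-\infty$, which is impossible. Hence $\xi$ never vanishes. The ratio $w=\dot\xi/\xi$ solves $\dot w=-w^2-2\kappa w-\tilde q$ on all of $\mathbb R$, so $|w|\le\Lambda$ with $\Lambda$ depending only on $\kappa$ and $K$.

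Each fibre is thus a Lipschitz graph over a subset of the circle, and $P$ preserves cyclic order on fibres. In an $(m,\eta)$-separated subset of a fibre, each pair of neighbours has a position gap of at least $\eta/(1+\Lambda)$ at one of $m$ times. At each time the gaps sum to $2\pi$. The set therefore has at most $2\pi m(1+\Lambda)/\eta$ points, and $h_r=0$. ∎

### C. Comparison of growth rates

We use three elementary consequences of Riccati comparison, with $\rho>0$.

- **(R1)** If $\dot z\ge\rho^2-z^2$ and $z(t')\ge0$, then $z(t)\ge\rho\tanh\rho(t-t')$. Hence $\int_{t'}^{t}z\ge\rho(t-t')-\log2$.
- **(R2)** If $\dot z\le\rho^2-z^2$, then $z(t)\le\max(z(t'),\rho)$ and $z(t)\le\rho\coth\rho(t-t')$ for $t>t'$.
- **(R3)** If $\dot z\le\rho^2-z^2$ and $z$ is finite on $[t,t+1]$, then $z(t)\ge-\rho\coth\rho$.

The next inequality transfers growth from one damping to a larger one. It is related in spirit to the Moser–Deift–Simon inequality for Schrödinger operators [14].

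**Lemma 2.** *Let $0<\mu<\kappa$ and let $Q$ be continuous on a compact interval. Let $\zeta$ satisfy $\dot\zeta\le\mu^2-Q-\zeta^2$ there, and let $z$ solve $\dot z=\kappa^2-Q-z^2$. If $h=z-\zeta$ is initially positive, then $z$ exists on the whole interval, $h>0$, and*

$$2\kappa(z-\kappa)\ge2\mu(\zeta-\mu)-(\kappa-\mu)\dot h/h.\tag{6}$$

*Proof.* We have

$$\dot h\ge\kappa^2-\mu^2-h(z+\zeta),\tag{7}$$

so $h$ cannot vanish and $z$ cannot tend to $-\infty$. By (7), the left side of (6) minus the right side is at least $(\kappa+\mu)(h-\kappa+\mu)^2/h\ge0$. ∎

## IV. Canard Orbits of the Master

From now on $A=5/4$ and $\beta^2/4<\kappa^2<K$. Define $t_c\in(0,T/4)$ and $t_f\in(3T/4,T)$ by

$$F(t_c)=\tfrac34,\qquad F(t_f)=-\tfrac12.$$

The *rising phase* is $[t_f-T,t_c]$, or a translate of it by a multiple of $T$. Write $v=\dot x$.

Asymptotic statements refer to sequences with $\varepsilon\to0$, and we pass to subsequences freely. This suffices, since failure of a claim for arbitrarily small $\varepsilon$ would give a sequence along which it fails.

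**Lemma 3.** *Suppose that at a time $t'$ of the rising phase, with $F(t')$ tending to a limit in $[-\frac12,0]$, the master lies in a fixed compact subset of the basin of the limiting frozen well. For every $\eta>0$ there is $L$ such that, for small $\varepsilon$, $(x,v)$ is within $\eta$ of $(p(F),0)$ from $t'+L$ to the end of the rising phase.*

*Proof.* The wells are hyperbolic sinks for $F<3/4$. Tikhonov's theorem on tracking a branch of sinks [15] gives the claim until $F=\frac34-\eta'$, for any $\eta'>0$. For small $\eta'$, the interval $I=[p(\frac34-2\eta'),2\pi/3]$ is short and $G'\le\beta^2/4$ on it. Lemma 1, with $\nu=\beta/2$ and $g=G-F$, covers the remaining time. ∎

Fix a small closed disc $D$ about $(p(0),0)$ inside the basin of the frozen well at $F=0$. For the solution starting at $X\in D$ at time $0$, put

$$M(X,\varepsilon)=\max_{T/4\le t\le t_f}x(t).$$

The velocity is bounded uniformly in $\varepsilon$, and

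$$\dot v+\beta v\ge F-\tfrac34.\tag{8}$$

Lemma 3 and (8) show that, for small $\varepsilon$, $v(T/4)>0$ and $M$ lies between two positive multiples of $1/\varepsilon$, uniformly on $D$.

**Lemma 4.** *Suppose $X\in D$ and $M-2\pi n\in[0,0.1]$ for an integer $n$. Replace $x$ by $x-2\pi n$. For every $\eta>0$ there is $L$ such that, for small $\varepsilon$:*

*(a) $(x,v)$ is within $\eta$ of $(-p(F),0)$ on $[T/2,t_f-L]$, and within $\eta$ of $(p(F),0)$ on $[t_f+L,T+t_c]$;*

*(b) $-p(-\frac12)-\eta\le x\le3\pi/4$ on $[t_f-L,t_f+L]$;*

*(c) $v>0$ on $[T/4,7T/12]$.*

*Proof.* On $[0,0.1]$ we have $G<-A$, so $x$ has no local maximum there. As $v(T/4)>0$, the maximum is attained at $t_f$.

Consider a limit $Y$ of translates $x(t_\varepsilon+\cdot)$ with $t_\varepsilon\in[T/2,t_f]$. It solves the frozen master equation with some $F\le0$, has bounded velocity, and satisfies $Y\le0.1$ for $t\le0$. The energy

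$$H=\tfrac12\dot Y^2+W(Y)-FY$$

obeys $\dot H=-\beta\dot Y^2$ and is bounded above for $t\le0$. Hence $\dot Y$ is square integrable on $(-\infty,0]$. It follows that $\dot Y,\ddot Y\to0$, and $Y$ tends to an equilibrium as $t\to-\infty$. Among equilibria to the left of $0.1$, the saddle $-p$ has the greatest energy. Thus

$$H(t)<W(-p)+Fp\quad\text{for all }t,\text{ unless }Y\text{ is constant}.\tag{9}$$

First take $t_\varepsilon=t_f$, so that $F=-\frac12$ and $Y(0)\in[0,0.1]$. The function $W(Y)+Y/2$ equals $0.576\ldots$ at $-p$ and $0.720\ldots$ at $3\pi/4$. By (9), $Y$ stays between these two points. It therefore tends to $-p$ in the past and to $p$ in the future. This gives (b) and, by Lemma 3, the second half of (a).

Suppose the first half of (a) fails for a small $\eta$. Let $t_\varepsilon\ge T/2$ be the last time before $t_f-L$ at which the distance from the saddle is $\eta$. By the previous paragraph, $t_f-t_\varepsilon\to\infty$. The corresponding limit $Y$ is nonconstant and stays near the saddle for $t\ge0$, so it converges to the saddle. This contradicts (9).

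For (c), suppose $v$ has a first zero $t_*\in(T/4,7T/12]$, and let $x_*=x(t_*)$. Then $\dot v(t_*)<0$, since otherwise $\dot v(t_*)=0$ and $\ddot v(t_*)=\dot F<0$, making $v$ negative just before $t_*$. Hence $G(x_*)>F(t_*)\ge-A/2$, and so $x_*\le-p(-A/2)$. The quantity

$$\tfrac12v^2+W(x)-W(x_*)-F(t)(x-x_*)$$

vanishes at $t_*$ and has derivative $-\beta v^2-\dot F(x-x_*)$. It decreases while $x<x_*$ and $t\le3T/4$, so $x$ cannot return to $x_*$ in that time. But (a) gives $x(3T/4)\to-p(-A)>-p(-A/2)$, a contradiction. ∎

**Proposition 5.** *For every large $n$ there is an interval of positive length, of values $\varepsilon=O(1/n)$, for each of which a solution as in Lemma 4 satisfies $x(t+T)=x(t)+2\pi n$.*

*Proof.* Choose $\varepsilon_2<\varepsilon_1$ such that $M<2\pi n$ on $D\times\{\varepsilon_1\}$ and $M>2\pi n+1$ on $D\times\{\varepsilon_2\}$. Let $\Pi_\varepsilon$ be the master's period map followed by translation by $-2\pi n$. Let $r$ be the radial retraction onto $D$.

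Browder's theorem [16] states that a continuous family of self-maps of a disc, indexed by a compact interval, has a continuum of fixed points joining the two ends of the interval. Apply it to $r\circ\Pi_\varepsilon$. The continuum contains a nondegenerate subcontinuum $S$ on which $0<M-2\pi n<0.1$. On $S$ we have $\varepsilon=O(1/n)$. Lemma 4(a) then puts $\Pi_\varepsilon(X)$ in the interior of $D$, so $\Pi_\varepsilon(X)=X$.

It remains to exclude that $\varepsilon$ is constant on $S$. The fixed set of $\Pi_\varepsilon$, viewed on the cylinder, is a compact proper real analytic set. It is therefore a finite graph with all degrees even [17], and each edge lies on a simple closed curve. If $\varepsilon$ were constant on $S$, such a curve of fixed points would pass through a point of $S$.

The curve cannot bound a disc, because the period map contracts area. So it lifts to a line of fixed points invariant under translation by $2\pi$. The difference of two of these solutions is periodic and has simple zeros. By connectedness, its number of zeros per period is the same for all pairs, and it is zero for a pair of translates. However, a solution in $S$ spends a long time near $p(F_K)$, where $G'=K>\beta^2/4$. By Sturm comparison, every sufficiently close solution crosses it. This is a contradiction. ∎

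## V. Characterizing Chaos

Fix an orbit from Proposition 5, normalized as in Lemma 4, and put $q(t)=G'(x(t))$. Define $F_1\in(F_K,\frac34)$ by $k(F_1)=\kappa^2$. The slave's well is a focus for $F_K\le F<F_1$ and a node for $F_1\le F<\frac34$.

### A. Contraction and expansion

With $\varphi=\varepsilon t$, define

$$\mathcal C=\int_{\arcsin(F_1/A)}^{\varepsilon t_c}\Big(\kappa-\sqrt{\kappa^2-k(A\sin\varphi)}\Big)d\varphi,$$

$$\mathcal E=\int_{\pi}^{\varepsilon t_f}\Big(\sqrt{\kappa^2+k(A\sin\varphi)}-\kappa\Big)d\varphi.$$

These measure the contraction in the node and the expansion on the saddle. We claim that for all $\kappa^2<K$,

$$\mathcal C<1.12,\qquad\mathcal E>1.17.\tag{10}$$

Both integrands decrease with $\kappa$ at fixed $k$.

For $\mathcal E$, replace $\kappa^2$ by $K$. Where $F\ge-1$, the integrand is at least $0.479$, on a phase length $2\arcsin0.8-\arcsin0.4>1.443$. Elsewhere it is at least $0.378$, on a length $\pi-2\arcsin0.8>1.287$. The total exceeds $1.17$.

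If $\kappa^2\le k(0)$, then $F_1\ge0$ and $\mathcal C\le1.27\arcsin0.6<0.82$. Otherwise, split the range of $F$ at $0$ and $\frac12$. The integrand on the three parts is at most

$$\sqrt K<1.327,\qquad\sqrt{k(0)}<1.27,\qquad\sqrt{k(0)}-\sqrt{k(0)-1}<0.488.$$

Their phase lengths are at most $0.364$, $0.412$ and $0.232$. The total is less than $1.12$, which proves (10).

### B. Growth of a small difference

Fix a small $\sigma>0$, and afterwards take $\varepsilon$ small. Write $o_\sigma(1)$ for an error that tends to zero when first $\varepsilon\to0$ and then $\sigma\to0$.

Let $t_0<t_1$ be the times in $[t_f-T,t_c]$ with $F>F_K$ at which $k(F)=\kappa^2+3\sigma$ and $k(F)=\kappa^2-2\sigma$. Then $t_1-t_0=O(\sigma)/\varepsilon$. Put $t_4=t_f-\sigma/\varepsilon$ and $Q=q+\sigma$. Let $\xi$ solve

$$\ddot\xi+2\kappa\dot\xi+Q\xi=0,\qquad\xi(t_1)=1,\quad\dot\xi(t_1)=-\kappa.$$

**Lemma 6.** *We have $0<\xi\le\xi(t_4)$ on $[t_1,t_4]$ and $\xi(t_4)\ge e^{0.04/\varepsilon}$. The ratio $\dot\xi(t_4)/\xi(t_4)$ is positive and bounded.*

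*Proof.* The function $z=\dot\xi/\xi+\kappa$ solves $\dot z=\kappa^2-Q-z^2$ with $z(t_1)=0$. By (R2) it is bounded above uniformly. We follow it through four stages.

*Leaving the well.* Choose $L_1$, independent of $\varepsilon$, so that $F-\frac34\ge2\beta A\varepsilon/\sigma$ on $[t_c+L_1,T/4]$. Let $t_d$ be the first time at or after $t_c+L_1$ with $v\ge A\varepsilon/\sigma$. By (8), $t_d-t_c=O(\log(1/\varepsilon))$, and $v\ge A\varepsilon/\sigma$ persists until $T/4$.

At time $t_c$ the state is within $o(1)$ of the frozen equilibrium $(2\pi/3,0)$, modulo $2\pi$. By continuity this still holds on $[t_c,t_c+L_1]$. From then until $t_d$, we have $-o(1)e^{-\beta(t-t_c)}\le v\le A\varepsilon/\sigma$, so the displacement is $o(1)$. Consequently $q=o(1)$ on $[t_c,t_d+L_2]$ for every fixed $L_2$.

By Lemma 4(c), $v>0$ and $\dot F/v\le\sigma$ on $[t_d,7T/12]$. Since $\ddot v+\beta\dot v+qv=\dot F$, the function $\zeta=\dot v/v+\beta/2$ satisfies there

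$$\dot\zeta\le\mu^2-Q-\zeta^2,\qquad\mu^2=\beta^2/4+2\sigma.$$

For small $\sigma$ we have $\mu<\kappa$. By (R2), we can fix $L_2$ so that $\zeta(t_2)\le\mu+\sigma$ at $t_2=t_d+L_2$.

*The node.* On $[t_1,t_c]$ we have $Q=k(F)+\sigma+o(1)$, and $Q<\kappa^2$ throughout $[t_1,t_2]$. Hence $z\ge0$. Applying (R1) on a fine fixed partition of the phase interval gives

$$\varepsilon\log\frac{\xi(t_2)}{\xi(t)}\ge-\mathcal C-o_\sigma(1)\qquad(t_1\le t\le t_2).\tag{11}$$

Also $Q\le2\sigma$ for a long time before $t_2$, so $z(t_2)\ge\kappa-O(\sigma)$. Thus $h=z-\zeta$ satisfies $h(t_2)\ge\frac12(\kappa-\beta/2)>0$.

*The running stage.* Lemma 2 applies on $[t_2,7T/12]$. There $z$ and $\zeta$ are bounded above by (R2), so (7) bounds $h$ away from zero. By (R3), $h$ is bounded above on $[t_2,7T/12-1]$. These bounds do not depend on $\varepsilon$.

By Lemma 4(a), $x$ increases by at least a fixed positive amount between $T/2+\sigma/\varepsilon$ and $T/2+2\sigma/\varepsilon$. At some time $t_3$ in this interval, $v(t_3)$ is therefore at least a fixed positive multiple of $\varepsilon$. Integrate (6), using $\mu-\beta/2\le2\sigma/\beta$ and the upper bound on $v$. This yields

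$$\log\frac{\xi(t_3)}{\xi(t)}\ge-\frac{2\sigma}{\beta}(t_3-t)-O\Big(\log\frac1\varepsilon\Big)\qquad(t_2\le t\le t_3).\tag{12}$$

*The saddle.* On $[T/2,t_4]$ we have $Q=-k(F)+\sigma+o(1)<-1$. So once $z$ is nonnegative, it stays so. If $z(t_3)<0$, then $\dot\xi/\xi<-\kappa$ throughout $[T/2,t_3]$, which contradicts (12) when $2\sigma/\beta<\kappa$. Hence $z(t_3)\ge0$.

By (R1), $z>\kappa$ from a bounded time after $t_3$ until $t_4$, and

$$\varepsilon\log\frac{\xi(t_4)}{\xi(t_3)}\ge\mathcal E-o_\sigma(1).\tag{13}$$

Combining (10)–(13) gives $\xi(t_4)/\xi(t)\ge e^{0.04/\varepsilon}$ for $t_1\le t\le t_3$. After $t_3$, the function $\xi$ grows by at most a bounded factor before it becomes increasing. The lemma follows. ∎

### C. Lower and upper solutions that slip

A continuous, piecewise $C^2$ function is a *lower solution* of (5) if $N\ge0$ on each piece and its derivative jumps upward at corners. For an *upper solution* both conditions are reversed. Constants in $2\pi\mathbb Z$ are of both kinds.

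We use the following fact about the frozen slave.

**(F)** A solution starting where $G>F$, with nonpositive velocity, moves strictly leftward while $G>F$. If the well it approaches has $k(F)>\kappa^2$, it crosses that well transversally in finite time. The same holds with left and right exchanged.

Indeed, the velocity cannot return to zero while $G>F$, and Sturm comparison rules out monotone convergence to a focus.

**Lemma 7.** *There is a lower solution $e^-$ with $-2\pi\le e^-\le\sigma/2$ that is positive somewhere. It equals $0$ before $t_0$. It equals $-2\pi$ from a bounded time after $t_6$, where $t_6\in(t_f,T)$ is defined by $F(t_6)=F_K$.*

*Proof.* We build $e^-$ in four steps.

*Step 1.* On $[t_1,t_4]$ put $e^-=-\sigma\xi/(2\xi(t_4))$. There it solves

$$\ddot e+2\kappa\dot e+qe-\sigma|e|=0.$$

Continue it backward by this equation. On the part of $[t_0,t_1]$ where $k(F)\ge\kappa^2+2\sigma$, we have $q-\sigma>\kappa^2+\sigma/2$. This part has length of order $1/\varepsilon$, so Sturm comparison gives at least two zeros. Stop at the second zero met going backward, and put $e^-=0$ before it. The corner is upward, and $e^-$ is positive just after it.

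Gronwall's inequality bounds the backward growth by $e^{O(\sigma)/\varepsilon}$. With Lemma 6, this gives $|e^-|\le\sigma/2$ up to $t_4$. Since

$$|G(x+e)-G(x)-qe|\le\tfrac32e^2\le\sigma|e|$$

in this range, we have $N[e^-]\ge0$.

*Step 2.* From $t_4$, let $y=x+e^-$ solve (4). In the frozen limit it starts at distance $\sigma/2$ to the left of the saddle, with nonpositive velocity. By (F), it reaches $y_0=\pi/2-2\pi$ with negative velocity at a time $t_5=t_4+O(1)$.

*Step 3.* On $[t_5,t_6]$ put

$$y(t)=y_0+(2\kappa-\beta)\int_{t_5}^te^{-2\kappa(t-t')}\big(x(t')-x(t_5)\big)\,dt'.$$

The velocity jumps upward to zero at $t_5$, and $\ddot y+2\kappa\dot y=(2\kappa-\beta)\dot x$. Hence $N[y-x]=G(y)-F$.

By Lemma 4(a,b), $-O(\sigma)\le x-x(t_5)\le3.27$ on $[t_5,t_6]$. The kernel has total mass less than one, so $1.2-2\pi<y<-1.2$. On that interval $G>0>F$, and therefore $N[e^-]>0$.

*Step 4.* At $t_6$ the master has been nearly at rest for a long time, so $\dot y(t_6)=o(1)$. Continue $y$ by (4). In the frozen limit $x=p(F_K)$, and by (F) $y$ crosses $p(F_K)-2\pi$ transversally. Thus $e^-$ reaches $-2\pi$ by time $t_6+O(1)$.

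At its first arrival at $-2\pi$, whether in Step 3 or Step 4, replace $e^-$ by that constant. The corner is again upward. In Steps 2–4 we have $y<x$, so the stated bounds hold. ∎

If $\kappa^2<k(0)$, put $F_*=0$. Otherwise fix any $F_*\in(F_K,F_1)$. In both cases $F_K<F_*<F_1$ and $F_*\le0$. Let $t_7\in(t_6,T]$ satisfy $F(t_7)=F_*$.

**Lemma 8.** *There is an upper solution $e^+$ with $-4\pi<e^+\le0$ that is below $-2\pi$ somewhere. It equals $0$ before $t_7$ and $-2\pi$ from a bounded time after $t_7$.*

*Proof.* Write $p=p(F_*)$. We first find a frozen slave solution that passes $p$ leftward and next stops at a point $y_1\in(-p-2\pi,p-2\pi)$. Follow backward the solution that is momentarily at rest at $y_1$. Its speed $U(y)$ obeys

$$UU'=2\kappa U-(G-F_*).$$

It suffices to show that $U>0$ for all $y>y_1$.

If $\kappa^2<k(0)$, then $F_*=0$ and

$$\tfrac12U^2=W(y_1)-W(y)+2\kappa\int_{y_1}^yU.$$

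Take $y_1$ just to the right of the saddle, where $W$ has its global maximum. The descent to the first well gives the integral a positive lower bound that is uniform in such $y_1$. Hence $U$ stays positive.

If $\kappa^2\ge k(0)>1.6$, take $y_1=-2\pi$. For $0<y-y_1\le0.9$ we have $G-F_*<0$, and everywhere $G-F_*<1.2<0.9\kappa^2$. Thus $G-F_*<\kappa^2(y-y_1)$ for all $y>y_1$. Initially $U>\kappa(y-y_1)$. At a first point of equality we would have $U'>\kappa$, which is impossible. So again $U>0$.

By (F), after stopping at $y_1$ the solution crosses $p-2\pi$ transversally from the left. Now start a solution of (5) at time $t_7$ from $e=0$, with the velocity that this frozen solution has at $p$. For small $\varepsilon$ it too passes below $-2\pi$ and returns to $-2\pi$ in bounded time. Extend it by the constants $0$ and $-2\pi$. Both corners are downward. ∎

### D. Proof of part (B)

Let $\tau\in[t_f-T,t_c]$ satisfy $F(\tau)=(F_*+F_1)/2$. For small $\sigma$ we have $\tau<t_0$. Both $e^-$ and $e^+$ then vary only inside $(\tau,\tau+T)$, at a distance of order $1/\varepsilon$ from its ends. Since $e^-$ has reached $-2\pi$ before $t_7$, we have $e^-\le e^++2\pi$.

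Given $s\in\{0,1\}^{\mathbb Z}$, set $\ell_0=0$ and $\ell_{j+1}=\ell_j-2\pi s_j$. On $[\tau+jT,\tau+(j+1)T]$ define

$$e_s^-(t)=\ell_j+s_je^-(t-jT),\qquad e_s^+(t)=\ell_j+2\pi+s_je^+(t-jT).$$

Equation (5) is $T$-periodic in $t$ and $2\pi$-periodic in $e$. So these are lower and upper solutions on $\mathbb R$, with $e_s^-\le e_s^+$.

We apply the classical theorem on ordered lower and upper solutions [18]. For a continuous equation with at most linear growth in $\dot e$, it gives on each compact interval a solution lying between them. The mean value theorem and (5) bound the velocities of these solutions uniformly. Letting the interval grow, we obtain a solution $e_s$ on $\mathbb R$, with bounded velocity and $e_s^-\le e_s\le e_s^+$.

Suppose $s$ is not identically zero. In a period with $s_j=1$, the function $e_s^-$ rises above $\ell_j$ and $e_s^+$ falls below it. Hence $e_s$ is not constant. We claim that, for some $\rho>0$ independent of $s$ and $j$,

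$$\ell_j+\rho\le e_s(\tau+jT)\le\ell_j+2\pi-\rho.\tag{14}$$

For a long time around $\tau+jT$, we have $\ell_j\le e_s\le\ell_j+2\pi$, and $q$ exceeds $\kappa^2$ by a fixed amount. If $e_s(\tau+jT)$ were very close to either bound, its velocity would also be small, because $\ddot e_s$ is bounded. The solution would then stay close to that bound long enough for Sturm comparison to force a crossing. This proves (14).

Since $d=e/2\pi$, inequality (14) gives the asserted slip sequence. For $s\equiv0$ take $e\equiv0$. A sequence in which the symbol 1 has density $\theta\in[0,1]$ gives the relative current $-\theta\omega/2\pi$ in the original units.

Finally, take the $2^m$ sequences that are arbitrary for $0\le j<m$ and equal to 1 elsewhere. Their initial states lie in one fibre. Choose $\eta<\rho$ so small that slave states within $\eta$ in the plane are within $\pi$ one period later.

Suppose two of these solutions are $\eta$-close on the cylinder at all times $\tau+jT$ with $0\le j\le m$. By (14) they are $\eta$-close in the plane at time $\tau$, and by induction at all these times. Then (14) forces their sequences to agree. The fibre therefore contains an $(m+1,\eta)$-separated set of $2^m$ points, and $h_r\ge\log2$. ∎

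## VI. Conclusions

For every positive damping, the line $b+c=2\sqrt{\max V''}$ separates two kinds of behaviour in the coupled ratchets. On and above it, the phase difference is bounded for every sinusoidal drive, and all topological entropy comes from the master. Below it, the slave can slip in an arbitrary pattern while the master moves periodically. The synchronization window reported in [4] lies below this line, so its couplings do not guarantee locking when the drive is changed.

Part (A) gives bounded phase difference, which is weaker than complete synchronization. Part (B) concerns slow driving, and we neither estimate the widths of its frequency intervals nor claim that its chaotic sets attract. Whether attracting response chaos persists up to the same threshold remains open.
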